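\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{\textsc{Global Solutions for Two-Phase Complex Fluids\\ with Degenerate Elastic Energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the diffuse interface model of Yue, Feng, Liu and Shen for a nematic liquid crystal mixed with a Newtonian fluid, with the Flory--Huggins mixing energy. Its Frank energy is multiplied by the concentration of liquid crystal, and so degenerates in the isotropic phase. We prove that global weak solutions exist in two and three dimensions, for data of any size and for planar or homeotropic anchoring of any strength. They contain no defect measures, and their concentration is H\"older continuous at almost every time. We also prove weak--strong uniqueness. Finally, we show that the degeneracy is reached: for all values of the parameters there are smooth, strictly mixed data for which the concentration vanishes in finite time and no global classical solution exists. The main step is a uniform H\"older estimate for a degenerate anisotropic elliptic system with critical growth.
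\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}: 35D30, 35Q35, 35B44, 35J70, 76A15

\noindent\textbf{Keywords}: Liquid-crystalline emulsion, degenerate Frank energy, global weak solutions, weak--strong uniqueness, singularities

\tableofcontents

\section{Introduction}

Droplets of a nematic liquid crystal dispersed in an isotropic medium are the working element of switchable windows and of several kinds of displays. Three effects decide their shape: surface tension, the elastic cost of distorting the molecular orientation, and the preferred angle of the molecules at the interface. The diffuse interface model of Yue, Feng, Liu and Shen \cite{YFLS} describes all three by one free energy on a fixed domain, and it underlies much numerical work (see, e.g., \cite{SY}). Since only the liquid crystal is elastic, the elastic energy in this model is proportional to its concentration. This feature has been the obstacle to an existence theory.

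\subsection{Mathematical formulation}

Let $\phi\in[-1,1]$ be the phase variable and $c=(1+\phi)/2$ the concentration of liquid crystal. Let $d$ be the director and $u$ the velocity. The free energy of $U=(c,d)$ is
\begin{equation}\label{energy}
E(U)=\int_\Omega e(U)+cW(d)+F(c),\qquad e(U)=\tfrac12A(d)\nabla c\cdot\nabla c+\tfrac12c|\nabla d|^2,
\end{equation}
where
\[
W(d)=\omega(|d|^2-1)^2,\qquad F(c)=b\big(c\log c+(1-c)\log(1-c)\big)+b_0c(1-c),
\]
\begin{equation}\label{anch}
A(d)=aI+\beta\,d\otimes d\ \ \text{(planar anchoring)},\qquad A(d)=aI+\beta(|d|^2I-d\otimes d)\ \ \text{(homeotropic anchoring)}.
\end{equation}
Up to the names of the constants, the planar case is the energy $E^\star_{\rm free}$ of \cite{BG}. Put
\[
Q(d,\xi)=\tfrac12\partial_d\big(A(d)\xi\cdot\xi\big),\qquad \sS(U)=\nabla c\otimes A(d)\nabla c+c\,\nabla d\odot\nabla d,
\]
with $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The equations of motion are
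\begin{align}
&\partial_tu+u\cdot\nabla u-\diver(\nu(c)Du)+\nabla p=-\diver\sS(U),\qquad\diver u=0,\label{NS}\\
&\partial_tc+u\cdot\nabla c=\Delta\mu,\label{CH}\\
&\partial_td+u\cdot\nabla d=-h,\label{LC}\\
&\mu=-\diver(A(d)\nabla c)+\tfrac12|\nabla d|^2+W(d)+F'(c),\qquad h=-\diver(c\nabla d)+cW'(d)+Q(d,\nabla c).\label{muh}
\end{align}
The density, the Frank constant and the two mobilities have been set to one. Other positive values affect only the constants in the estimates.

The system contains Model H \cite{Abels,GMT} and the simplified Ericksen--Leslie system \cite{LL}. The closest earlier work is that of Bevilacqua and Giorgini \cite{BG}. They observed that, because of the degenerate weight, neither well-posedness for \eqref{NS}--\eqref{muh} nor the minimization of \eqref{energy} had been addressed. They then studied the variant of Cates and Tjhung \cite{CT}, whose Frank coefficient is constant. Under a smallness condition involving the anchoring strength, they obtained global weak solutions, with uniqueness and regularity in two dimensions. Kalousek, Mitra and Schl\"omerkemper \cite{KMS} treat magnetic fluids with a concentration-dependent exchange coefficient, which is bounded away from zero, and without anchoring. Vanishing weights also occur in complete damage \cite{HK} and in static sharp interface limits for nematic droplets \cite{GWZ}. We know of no previous global existence result for \eqref{NS}--\eqref{muh}, even for $\beta=0$.

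\subsection{Main result}

Throughout the paper we assume:
\begin{itemize}
\item[(A.1)] $\Omega=(\R/2\pi\mathbb Z)^n$ with $n=2$ or $3$.
\item[(A.2)] $a,b,\omega>0$ and $\beta,b_0\ge0$, and $A$ is either matrix in \eqref{anch}.
\item[(A.3)] $\nu\in C^\infty([0,1])$ is positive.
\end{itemize}

We call $\{c=0\}$ the \emph{vacuum}. It contains no liquid crystal, so the director has no meaning there, and $F'(c)=-\infty$. We require the balances of mass and momentum and the formula for $h$ on the whole domain. We require \eqref{LC} and the formula for $\mu$ where $c>0$, in the spirit of weak solutions of thin film equations \cite{BF}. The space $\cA$ of finite energy pairs with bounded director is described in Section \ref{notation}.

\begin{definition}\label{weak}
A \emph{global weak solution} with data $(u_0,U_0)$ is a quintuple $(u,c,d,\mu,h)$ with the following properties.
\begin{itemize}
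\item $u\in L^\infty(0,\infty;L^2_\sigma)$, $d$ is bounded, $U(t)\in\cA$ for a.e.\ $t$, and $c<1$ a.e. Moreover $\nabla u,\nabla\mu,h\in L^2(\Omega\times(0,\infty))$ and $\mu,\,cF'(c)\in L^2_{\rm loc}([0,\infty);L^2)$.
\item \eqref{NS} and \eqref{CH} hold in distributions with data $u_0,c_0$, the former against solenoidal fields.
\item For each $G\in C^\infty([0,1])$ vanishing near $0$,
\begin{equation}\label{w-d}
(\partial_t+u\cdot\nabla)\big(G(c)d\big)=-G(c)h+G'(c)d\,\Delta\mu
\end{equation}
in distributions, with datum $G(c_0)d_0$. Here $\psi\Delta\mu$ means $\diver(\psi\nabla\mu)-\nabla\psi\cdot\nabla\mu$.
\item For a.e.\ $t$ and all $\zeta,\xi\in H^1\cap L^\infty$,
\begin{equation}\label{w-muh}
\begin{split}
\int\mu\,c\zeta&=\int A(d)\nabla c\cdot\nabla(c\zeta)+\big(\tfrac12|\nabla d|^2+W(d)+F'(c)\big)c\zeta,\\
\int h\cdot\xi&=\int c\nabla d:\nabla\xi+\big(cW'(d)+Q(d,\nabla c)\big)\cdot\xi .
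\end{split}
\end{equation}
\item For $s=0$ and a.e.\ $s>0$, and for a.e.\ $t>s$,
\begin{equation}\label{w-en}
\tfrac12\|u(t)\|_2^2+E(U(t))+\int_s^t\!\!\int\nu(c)|Du|^2+|\nabla\mu|^2+|h|^2\le\tfrac12\|u(s)\|_2^2+E(U(s)).
\end{equation}
\end{itemize}
A \emph{classical solution} on $[0,T]$ is a smooth solution on $\Omega\times[0,T]$ with $0<c<1$.
\end{definition}

On any open set where $c$ is bounded away from zero, this is the usual weak form of \eqref{NS}--\eqref{muh}.

\begin{theorem}\label{MR}
Assume {\rm(A.1)--(A.3)}.
\begin{itemize}
\item[\rm(i)] Let $u_0\in L^2_\sigma$ and $U_0\in\cA$ with $0<\fint c_0<1$, and put $D_\infty=\max\{1,\|d_0\|_\infty\}$. There is a global weak solution with $|d|\le D_\infty$. For some $\alpha>0$ depending only on $A$ and $D_\infty$, it satisfies $c(t)\in C^\alpha(\Omega)$ for a.e.\ $t$.
\item[\rm(ii)] If a classical solution exists on $[0,T]$, then every weak solution with the same data coincides with it on $[0,T]$.
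\item[\rm(iii)] For every sufficiently small $m>0$ there are smooth data with $u_0=0$, $0<c_0<1$ and $\fint c_0=m$, a number $T_*<\infty$, and a global weak solution such that $\min_\Omega c(t)=0$ for all $t$ outside a set of measure less than $T_*$. These data admit no classical solution on $[0,T_*]$.
\end{itemize}
\end{theorem}

\begin{remark}
No smallness is required in (i). By (iii), a global theory cannot be confined to classical solutions. We do not prove uniqueness beyond the classical lifespan. Lemma \ref{lsc} also shows that $E$ has a minimizer in $\cA$ for each prescribed mass.
\end{remark}

The difficulty in (i) is the strong convergence of gradients. At a fixed time, \eqref{muh} is an elliptic system with quadratic growth in the gradient. Its two equations have different principal parts, so the monotonicity formula for harmonic maps is unavailable. The energy does not control $|\nabla d|^2$ in $L^1$, and this term may be cancelled by $\log c$. In addition, many tiny holes $\{c=0\}$ could produce an extra term in the limit, as in \cite{CM}.

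Theorem \ref{holder} excludes these phenomena by bounding $c$ in $C^\alpha$ in terms of the dissipation. Its proof uses the identity given by inner variations. The force $(\nabla d)^Th$ in that identity has no evident $L^1$ bound, and we control it by a cutoff adapted to all levels of $c$. A blow-up argument then reduces the estimate to two Liouville theorems. The approximation scheme is designed to preserve inner variations. It keeps the weight $c$ exactly and lets the director relax freely very near the vacuum.

Several tools come from earlier work. Proving H\"older bounds by blow-up and Almgren's frequency is the strategy of Noris, Tavares, Terracini and Verzini \cite{NTTV}. Here the frequency is only approximately monotone, and we replace their rigidity argument by a quantitative one. Summing scaled energies by means of a bounded subsolution is the telescoping argument for harmonic maps, see \cite{JXY}. The appendix follows the regularity schemes of \cite{GG,DCL}. We also use De Giorgi's variational interpolation \cite{AGS} and the relative energy method (see \cite{EL} for nematic flows).

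\section{Notation and function spaces}\label{notation}

We write $\|\cdot\|_p$ for the $L^p$ norm, $(\cdot,\cdot)$ for the $L^2$ product, $[\cdot]_\alpha$ for the H\"older seminorm, and $L^2_\sigma$ for the solenoidal $L^2$ fields. Our convention is $\sS:\nabla X=\sS_{ij}\partial_jX_i$, and we put $\sT=eI-\sS$. For $t>0$, the function $G_t$ is $0$ on $[0,t]$, $1$ on $[2t,\infty)$ and affine in between.

The space $\cA$ consists of the pairs with $c\in H^1$, $0\le c\le1$, $d\in L^\infty(\Omega;\R^n)$, $cd\in H^1$ and $\int c|\nabla d|^2<\infty$. Here
\[
\nabla d:=c^{-1}\big(\nabla(cd)-d\otimes\nabla c\big)\ \text{ on }\{c>0\},\qquad\nabla d:=0\ \text{ on }\{c=0\}.
\]
On $\{c>t\}$ the director equals $cd/\max\{c,t\}\in H^1$, so the usual rules of calculus apply there. We put $\Xi(U)=(\nabla c,\sqrt c\,\nabla d)$. For uniformly bounded $d_j$, we write $U_j\to U$ if $(c_j,c_jd_j)\to(c,cd)$ in $L^2$. In that case $d_j\to d$ in measure on $\{c>0\}$.

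\begin{lemma}\label{lsc}
Projecting $d$ radially onto a ball $\{|d|\le D\}$, $D\ge1$, does not increase $E$. If $|d_j|\le D$ and $E(U_j)$ is bounded, then a subsequence converges to some $U\in\cA$, and $E(U)\le\liminf E(U_j)$.
\end{lemma}
\begin{proof}
The projection does not increase $|\nabla d|$, $W(d)$ or the matrix $A(d)$. The functions $c_j$ and $c_jd_j$ are bounded in $H^1$. On $\{c>0\}$, the identity $\nabla(c_jd_j)=c_j\nabla d_j+d_j\otimes\nabla c_j$ shows that $\sqrt{c_j}\nabla d_j\rightharpoonup\sqrt c\,\nabla d$. Also $A(d_j)^{1/2}\nabla c_j\rightharpoonup A(d)^{1/2}\nabla c$ there. On $\{c=0\}$ we have $e(U)=0$.
\end{proof}

We use three classical facts on a uniformly elliptic operator $L=\diver(\mathbb A\nabla\cdot)$ with bounded, measurable, symmetric coefficients \cite[Chapter 8]{GT}, \cite{LSW}. If $z\ge0$ and $-Lz\le f$ in $B_r$, then
\begin{equation}\label{sub}
\sup_{B_{r/2}}z\le C\Big(\fint_{B_r}z+r^{2-n/6}\|f\|_6\Big).
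\end{equation}
If $z,q\ge0$ and $-Lz\ge q-f$ in $B_{4r}$, then the weak Harnack inequality and the lower bound for the Green function give
\begin{equation}\label{super}
r^{2-n}\int_{B_r}q+\fint_{B_r}z\le C\Big(\inf_{B_r}z+r^{2-n/6}\|f\|_6\Big).
\end{equation}
For $q=f=0$ this holds for $L-r^{-2}$ as well. Finally, if $Lz=0$ in $B_R$, then for some $\gamma>0$
\begin{equation}\label{DG}
\int_{B_r}|\nabla z|^2\le C(r/R)^{n-2+\gamma}\int_{B_R}|\nabla z|^2,\qquad r\le R.
\end{equation}

\section{A uniform H\"older estimate for the concentration}\label{elliptic}

\subsection{Equilibria with external forces}

\begin{definition}
A pair $U\in\cA$ with $|d|\le D_\infty$ is a \emph{$\Lambda$-equilibrium} if there are $f,g$ with $\|f\|_6+\|g\|_2\le\Lambda$ and $|g||\nabla d|\in L^1$ such that the following hold. First,
\begin{equation}\label{EL}
-\diver(A(d)\nabla c)+\tfrac12|\nabla d|^2+b\log c=f,\qquad-\diver(c\nabla d)+Q(d,\nabla c)=g
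\end{equation}
against all functions in $H^1\cap L^\infty$ that vanish on $\{c<t\}$ for some $t>0$. Second, for all Lipschitz fields $X$,
\begin{equation}\label{inner}
\int\sT:\nabla X=-\int X\cdot\big((f-b\log c)\nabla c+(\nabla d)^Tg\big).
\end{equation}
\end{definition}

No bound on $\int|g||\nabla d|$ is assumed.

\begin{theorem}\label{holder}
Let $\alpha>0$ be sufficiently small, depending only on $A$ and $D_\infty$. Then every $\Lambda$-equilibrium with $c\in C^\alpha(\Omega)$ satisfies $[c]_\alpha\le C(\Lambda,\alpha,A,b,D_\infty)$.
\end{theorem}

We start with some consequences of \eqref{EL} alone. Testing the first equation by $G_t(c)$, and then summing over dyadic levels, gives for $0<t\le1$
\begin{equation}\label{level}
\frac1t\int_{\{t<c<2t\}}|\nabla c|^2+\int_{\{c>t\}}|\nabla d|^2\le C_\Lambda\log\frac2t,\qquad\int_{\{c\le t\}}e\le C_\Lambda t\log\frac2t .
\end{equation}
In particular $\|\nabla c\|_2+\|\log c\,\nabla c\|_2\le C_\Lambda$.

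Let $\psi$ be bounded, with $c\psi\in H^1$ and $\int c|\nabla\psi|^2<\infty$. Then \emph{the first equation may be tested by $c\psi$, and the second by $\psi$}. To see this, insert the factor $G_t(c)$. By \eqref{level} the terms containing $G_t'$ are $O(\sqrt t\log(2/t))$. As a consequence,
\begin{equation}\label{square}
\tfrac12\diver(A(d)\nabla c^2)=A(d)\nabla c\cdot\nabla c+\tfrac12c|\nabla d|^2-c(f-b\log c)\quad\text{in }\Omega .
\end{equation}

A two-dimensional equilibrium is a three-dimensional one that is independent of $x_3$ and has $d_3=0$. We therefore take $n=3$ in the rest of this section.

\subsection{The elastic force near the vacuum}

\begin{lemma}\label{force}
Let $U$ be a $\Lambda$-equilibrium with $c$ continuous, and let $r\le r_0(\Lambda)$. If $X$ is supported in a ball $B_r$, with $|X|\le r$ and $|\nabla X|\le1$, then $|\int\sT:\nabla X|\le C_\Lambda r^{5/4}$.
\end{lemma}
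\begin{proof}
Choose $J$ with $2^{-J}$ comparable to $r^{12}$. For $i\ge J$ put $s_i=2^{-i}$, $t_i=s_i^2$, $\rho_i=s_i^{3/4}$, and
\[
\chi_i=\big(1-\rho_i^{-1}\operatorname{dist}(\cdot,\{c\ge s_i\})\big)_+,\qquad N_i=\{\chi_i>0\}\cap\{c<t_i\}.
\]

\step{Step 1: The measure of $N_i$.}
The function $y=(c-t_i)_+$ satisfies $-\diver(A\nabla y)\le f_i:=|f|+Ci$. Let $z$ solve $z-\rho_i^2\diver(A\nabla z)=y+\rho_i^2f_i$ on $\Omega$. By comparison $z\ge y$, and $\int(z-y)\le Ci\rho_i^2$.

Suppose $c(x)\ge s_i$. Since $i\rho_i^{3/2}=o(s_i)$, estimate \eqref{sub} gives $\fint_{B_{\rho_i}(x)}y\ge s_i/C$. Then \eqref{super} gives $z\ge s_i/C$ on $B_{\rho_i}(x)$. Hence $z-y\ge s_i/C$ on $N_i$, and
\[
|N_i|\le Ci\,s_i^{1/2}.
\]

\step{Step 2: An unweighted bound for $\nabla d$.}
Let $\chi_i'=G_{t_i}(c)+(1-G_{t_i}(c))\chi_i\ge\chi_i$. This function is nondecreasing in $c$, so
\[
A\nabla c\cdot\nabla\chi_i'\ge-C\rho_i^{-1}|\nabla c|1_{\{c<2t_i\}}.
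\]
Let $\zeta$ be a cutoff between $B_r$ and $B_{2r}$. Test the first equation in \eqref{EL} by $\zeta G_{t_l}(c)\prod_{J\le i<l}\chi_i'$. Within $\{t_{i+1}\le c<t_i\}$ this function vanishes outside $N_i$. Letting $l\to\infty$ and using \eqref{level}, we find for $\chi=\prod_{i\ge J}\chi_i$
\[
\int_{B_r}\chi|\nabla d|^2\le C\int\big(|\nabla c||\nabla\zeta|+\zeta(|f|+J)\big)+C\sum_{i\ge J}\Big(\frac{(it_i)^{1/2}}{\rho_i}+i|N_i|\Big)\le Cr^{1/2}.
\]

\step{Step 3: Conclusion.}
Let $\chi^l=\prod_{J\le i\le l}\chi_i$. Since $\chi_i=1$ on $\{c\ge s_i\}$, \eqref{level} gives
\[
\Big|\int\sT:\nabla\big((1-\chi^l)X\big)\Big|\le C\sum_{i\ge J}\frac{is_i}{\rho_i}\le Cr^2.
\]
Apply \eqref{inner} to $\chi^lX$ and let $l\to\infty$ by dominated convergence. The terms containing $\nabla c$ are $O(r^2)$. The remaining term is at most $r\|g\|_2\|\chi\nabla d\|_{L^2(B_r)}\le Cr^{5/4}$.
\end{proof}

\subsection{Rescaling and compactness}

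For $0<s\le1$ put $w=s^{-1}c(x_0+r\,\cdot)$ and $v=s^{-1/2}d(x_0+r\,\cdot)$. We keep the letter $d$ for $\sqrt s\,v$. In $\{w>0\}$ we have
\begin{equation}\label{resc}
-\diver(A(d)\nabla w)+\tfrac12|\nabla v|^2+\tilde b\log w=\tilde f,\qquad-\diver(w\nabla v)+\sqrt s\,Q(d,\nabla w)=\tilde g,
\end{equation}
where $\tilde b=r^2b/s$, $\tilde f=r^2(f-b\log s)/s$ and $\tilde g=r^2s^{-3/2}g$. The energy density becomes $e=\frac12A(d)\nabla w\cdot\nabla w+\frac12w|\nabla v|^2$, and $\sT$ is defined accordingly.

\begin{lemma}\label{compact}
Let $(w_j,v_j)$ be such rescalings of solutions of \eqref{EL}. Assume that $s_j\to s\in[0,1]$ and that $\tilde b_j,\tilde f_j,\tilde g_j$ are bounded in $\R$, $L^6_{\rm loc}$, $L^2_{\rm loc}$. Assume also that the $w_j$ are continuous and converge locally uniformly to $w$, and put $O=\{w>0\}$. Then, along a subsequence, $d_j\to d$ a.e.\ in $O$, and
\[
(\nabla w_j,\sqrt{w_j}\nabla v_j)\to(\nabla w,\sqrt w\,\nabla v)\quad\text{in }L^2_{\rm loc}(\R^3)
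\]
for some $v\in H^1_{\rm loc}(O)$ with $\nabla d=\sqrt s\,\nabla v$.
\end{lemma}
\begin{proof}
Identity \eqref{square} bounds the energy locally. The localized form of \eqref{level} then shows that the energy in $\{w_j\le t\}$ is small with $t$, locally and uniformly in $j$. It remains to work on compact subsets of $O$, where $\nabla v_j$ is bounded in $L^2$.

Testing the first equation by $\zeta(w_j-w)$, with $\zeta\in C_c^\infty(O)$, gives the strong convergence of $\nabla w_j$. In particular $|\nabla w_j|^2$ is equi-integrable.

If $s>0$, the $v_j$ are bounded. If $s=0$, we subtract on each component of $O$ the mean of $v_j$ over a fixed ball. The weak limit $v$ then solves a linear elliptic equation with datum in $L^2$, so it is locally bounded. In both cases $\sqrt{s_j}(v_j-v)$ is locally bounded and tends to zero in measure. Testing the second equation by $\zeta(v_j-v)$ completes the proof.
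\end{proof}

By an \emph{entire solution} we mean a limit as in Lemma \ref{compact} which solves \eqref{resc} in $O$ with $\tilde b,\tilde f,\tilde g=0$ and has $\diver\sT=0$ in $\R^3$. The local forms of \eqref{level} and \eqref{square} hold for it, and the larger class of test functions is allowed. Since $\operatorname{tr}\sT=e$, for a.e.\ $r$ we have Pohozaev's identity
\begin{equation}\label{poh}
\int_{B_r}e=r\int_{\partial B_r}\sT\mathbf n\cdot\mathbf n .
\end{equation}

\subsection{Two Liouville theorems}

\begin{lemma}\label{L1}
If an entire solution has $s=1$, $w\le1$ and $[w]_\alpha<\infty$ for some $\alpha>0$, then $w$ is constant.
\end{lemma}
\begin{proof}
Here $v=d$ is bounded. We may assume $M=\sup w>0$, and constants may depend on $M$. Put $M(R)=\sup_{B_R}w$ and $\theta(R)=R^{-1}\int_{B_R}e$. By \eqref{square} and \eqref{super},
\[
\theta(R)+\fint_{B_R}\big(M(4R)^2-w^2\big)\le C\big(M(4R)^2-M(R)^2\big).
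\]
Thus $\fint_{B_R}w\to M$ and $\sum_i\theta(4^i)<\infty$. The latter gives $\liminf_{R\to\infty}\theta(R)\log R=0$. It suffices to find $\lambda<1$, $\eps_0$ and $R_0$ such that
\begin{equation}\label{decay1}
R\ge R_0,\quad\theta(R)\log R\le\eps_0\quad\Longrightarrow\quad\theta(\lambda R)\le\theta(R)/2 .
\end{equation}
Indeed, iterating \eqref{decay1} downwards from arbitrarily large radii gives $e=0$.

Suppose that \eqref{decay1} fails for a given $\lambda<1/8$. Then there are $R_j\to\infty$ such that $\theta_j=\theta(R_j)$ satisfies $\theta_j\log R_j\to0$ and $\theta(\lambda R_j)>\theta_j/2$. Dilate $B_{R_j}$ to $B_1$ and put $P_j=(w_j,G_{M/4}(w_j)v_j)$. Let $\bar P_j=(\bar w_j,\bar v_j)$ be its mean.

Along a subsequence, $\theta_j^{-1/2}(P_j-\bar P_j)\rightharpoonup V$ in $H^1(B_1)$. The coefficients $\mathbb A_j=\operatorname{diag}(A(v_j),w_jI)$ converge in measure to a constant $\mathbb A$. If $\xi\in H_0^1\cap L^\infty$ vanishes on $\{w_j\le M/2\}$, the equations give
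\begin{equation}\label{almost}
\Big|\int\mathbb A_j\nabla P_j\cdot\nabla\xi\Big|\le C\theta_j\|\xi\|_\infty .
\end{equation}
Choosing $\xi=\xi_0\min\{1,(4w_j/M-2)_+\}$ with $\xi_0$ smooth shows that $\diver(\mathbb A\nabla V)=0$.

\step{Step 1: The energy where $w_j$ is close to $M$.}
Fix $0<\delta<M/4$ and put $\eta=\delta\exp(-1/\delta)$. Let $\psi$ be the logarithmic cutoff with $\psi=1$ on $[0,\eta]$, $\psi=0$ on $[\delta,\infty)$ and $|t\psi'(t)|\le\delta$. Let $\zeta$ be a cutoff between $B_{1/2}$ and $B_{3/4}$, and put $Y_j=P_j-\bar P_j-\theta_j^{1/2}V$.

Use $\xi=\zeta\psi(|Y_j|)Y_j$ in \eqref{almost}. Both $\theta_j^{-1/2}Y_j$ and $\theta_j^{-1/2}\xi$ tend to zero in $L^2$ and weakly in $H^1$. Therefore
\[
\int_{B_{1/2}\cap\{|Y_j|\le\eta\}}|\nabla Y_j|^2\le(C\delta+o(1))\theta_j .
\]
Now let $\eps\le\eta/4$ and $\varphi=\zeta|G_{M/4}(w_j)v_j-\bar v_j|$. Testing the first equation by $(w_j-M+2\eps)_+\varphi^2$ gives
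\[
\int_{\{w_j>M-\eps\}}\big(|\nabla w_j|^2+\eps|\nabla v_j|^2\big)\varphi^2\le C\eps^2\int|\nabla\varphi|^2\le C\eps^2\theta_j .
\]
For large $j$ we have $\varphi\ge\eta/2$ on $B_{1/2}\cap\{w_j>M-\eps,\ |Y_j|>\eta\}$. Hence
\begin{equation}\label{top}
\int_{B_{2\lambda}\cap\{w_j>M-\eps\}}e_j\le C\big(\lambda^3+\delta+\eps\eta^{-2}+o(1)\big)\theta_j .
\end{equation}

\step{Step 2: Most spheres lie in $\{w_j>M-\eps\}$.}
For $\rho\in(\lambda,2\lambda)$ outside a set of measure $o(1)$, we have $\int_{\partial B_\rho}|\nabla w_j|^2=o(1/\log R_j)$ and $\fint_{\partial B_\rho}w_j=M-o(1)$. Suppose that such a sphere contains a point where $w_j\le M-\eps$. By H\"older continuity, $w_j\le M-\eps/2$ on a cap of radius $(C_\eps R_j)^{-1}$. In two dimensions, the means over this cap and over the sphere differ by at most $C(\log R_j)^{1/2}\|\nabla w_j\|_{L^2(\partial B_\rho)}=o(1)$. This is impossible for large $j$.

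Averaging \eqref{poh} over these spheres bounds $\int_{B_\lambda}e_j$ by a constant times the left side of \eqref{top}. Let $j\to\infty$, then $\eps\to0$, then $\delta\to0$. We obtain $1/2\le C\lambda^2$, which is false for small $\lambda$.
\end{proof}

\begin{lemma}\label{L2}
Let $\alpha$ be sufficiently small, depending only on $A$ and $D_\infty$. If an entire solution has $s=0$ and $[w]_\alpha<\infty$, then $w$ is constant.
\end{lemma}
\begin{proof}
Suppose that $w$ is not constant.

\step{Step 1: Normalization.}
On each component $O_i$ of $O$ the matrix $A(d)$ is constant, and $w1_{O_i}$ is a subsolution on $\R^3$ for the corresponding operator. Suppose there are two components, and let $M_i(r)=\sup_{B_r}w1_{O_i}$. One of the two functions vanishes on half of $B_r$. By \eqref{super}, $M_1(r)M_2(r)\le(1-C^{-1})M_1(4r)M_2(4r)$. For small $\alpha$ this contradicts $M_i(r)=O(r^\alpha)$.

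So $O$ is connected. After a linear change of variables,
\[
\Delta w=\tfrac12\mathbb B\nabla v\cdot\nabla v,\qquad\diver(w\mathbb B\nabla v)=0\qquad\text{in }O,
\]
where $\mathbb B$ is a constant matrix with controlled ellipticity. The stress of the transformed energy is divergence free, and $w$ is subharmonic on $\R^3$.

Let $H(y,r)=(\fint_{\partial B_r(y)}w^2)^{1/2}$. If $H(y,r)\le2w(y)$ for all $y$ and $r$, then subharmonicity shows that $w$ is bounded above and away from zero. In that case $\int_{B_R}|\nabla v|^2\le CR$, so $v$ is constant by \eqref{DG}. Then $w$ is harmonic and bounded, a contradiction.

Consequently $\sup\{r^{-\alpha}H(y,r):H(y,r)>2w(y)\}$ is positive, and it is at most $2[w]_\alpha$. Put $\rho=\alpha^6$. The equations are invariant under translations, dilations and $(w,v)\mapsto(kw,\sqrt k\,v)$. We may thus assume
\begin{equation}\label{extremal}
H(y,r)\le\max\{2w(y),r^\alpha\}\ \text{ for all }y,r,\qquad H(0,1)\ge1-\rho,\qquad w(0)\le\tfrac12 .
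\end{equation}
From now on constants are independent of $\alpha$ and of the solution, and $o(1)$ refers to $\alpha\to0$. For balls centred at $y$, \eqref{square} gives
\begin{equation}\label{Hprime}
\mathcal J(r):=\int_{B_r}|\nabla w|^2+\tfrac12w\mathbb B\nabla v\cdot\nabla v=\int_{\partial B_r}w\,\partial_rw=2\pi r^2\partial_r(H^2).
\end{equation}
For $r\ge1$ we have $1-\rho\le H(0,r)\le r^\alpha$. Together with the Poincar\'e and trace inequalities, this yields $\int_{B_4}e\le C\alpha$ and
\begin{equation}\label{flat}
\sup_{B_r}w\le C,\qquad\frac1r\int_{B_r}e+\fint_{B_r}|w-1|^2\le\alpha^{1/2}\qquad(1\le r\le\rho^{-3}).
\end{equation}

\step{Step 2: The director has negligible energy.}
We claim that
\begin{equation}\label{vsmall}
\int_{B_4}w|\nabla v|^2\le C\rho^3 .
\end{equation}
Test the equation for $w$ by $(w^\eps-t^\eps)_+\psi^2$ and let $t\to0$. For $0<\eps\le1$ and compactly supported test functions $\psi$, we obtain the Hardy inequality
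\begin{equation}\label{hardy}
\int\big(w^{\eps-1}|\nabla w|^2+w^\eps|\nabla v|^2\big)\psi^2\le C_\eps\int w^{1+\eps}|\nabla\psi|^2 .
\end{equation}
For a component $v^k$ of $v$ and a small constant $\sigma$, put $V=\exp(\mathrm i\sigma v^k)$ in $O$ and $V=1$ elsewhere. Then $|\diver(w\mathbb B\nabla V)|\le Cw|\nabla V|^2$. Define $Y(r)=\min_{z\in\mathbb C}\fint_{B_r}w|V-z|^2$. In the range \eqref{flat}, Poincar\'e's inequality for $wV$ gives $Y(r)\le C\alpha^{1/2}$.

Testing by $\zeta^2(V-z)$ and using Young's inequality, we get
\[
\int w\zeta^2|\nabla V|^2\le C\int w|V-z|^2|\nabla\zeta|^2+C\sigma^2\int w|\nabla v|^2\zeta^2|V-z|^2 .
\]
Estimate the last term by \eqref{hardy} with $\eps=1$ and $\psi=\zeta|V-z|$, and fix $\sigma$ small. This gives
\begin{equation}\label{cacc}
\frac1r\int_{B_{3r/4}}w|\nabla V|^2\le CY(r).
\end{equation}

We now show that, for a fixed small $\lambda$ and all small $\alpha$,
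\begin{equation}\label{decay2}
1\le r\le\rho^{-3},\quad Y(r)\ge\rho^3\quad\Longrightarrow\quad Y(\lambda r)\le\lambda Y(r).
\end{equation}
Take a sequence of counterexamples with $\alpha\to0$, dilated so that $r=1$. Put $P=Y^{-1/2}(V-z)$, where $Y=Y(1)$ and $z$ is optimal. Let $\eps=1/100$. By \eqref{hardy} and \eqref{cacc}, the functions $wP$ and $w^{(1+\eps)/2}P$ are bounded in $H^1(B_{1/2})$, and $P\nabla w$ is bounded in $L^2(B_{1/2})$.

The set $K=B_{1/2}\cap\{w\le1/2\}$ has measure $O(\alpha^{1/2})$. Splitting into $K$ and its complement shows that $P\nabla w\to0$ in $L^1$. Hence, along a subsequence, $wP\to P_\infty$ in $L^2$ and $w\nabla P\rightharpoonup\nabla P_\infty$. Since $\diver(w\mathbb B\nabla P)=O(Y^{1/2})$ in $L^1$, the limit solves a homogeneous elliptic equation with constant coefficients. By the H\"older and Sobolev inequalities and $|V-z|\le2$,
\[
\int_Kw|V-z|^2\le C\Big(\int_Kw^{1+\eps}|V-z|^2\Big)^{\frac1{1+\eps}}\le C\big(\alpha^{1/3}Y\big)^{\frac1{1+\eps}}=o(Y),
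\]
where we used $Y\ge\alpha^{18}$. Therefore $\limsup Y(\lambda)/Y(1)\le\fint_{B_\lambda}|P_\infty-P_\infty(0)|^2\le C\lambda^2$. This proves \eqref{decay2}.

In all cases, then, $Y(\lambda r)\le\lambda Y(r)+\lambda^{-3}\rho^3$. Iterating from $r=\rho^{-3}$ and applying \eqref{cacc} gives \eqref{vsmall}.

\step{Step 3: The frequency.}
For $|y|\le5\rho$ let $\mathcal I(r)=\int_{\partial B_r(y)}w^2$ and $N=r\mathcal J/\mathcal I=r\partial_r\log H$. With $q=w|\nabla v|^2$, identity \eqref{poh} reads
\[
\mathcal J'=\frac{\mathcal J}r+2\int_{\partial B_r}(\partial_rw)^2+O\Big(\int_{\partial B_r}q+\frac1r\int_{B_r}q\Big).
\]
Combining it with \eqref{Hprime}, we find
\begin{equation}\label{freq}
N'=\frac2{r\mathcal I}\int_{\partial B_r(y)}\big((x-y)\cdot\nabla w-Nw\big)^2+\mathrm{err}(r).
\end{equation}
By \eqref{vsmall}, $\int|\mathrm{err}|\le C\rho$ on any subinterval of $[\rho^2,3]$ where $H\ge1/2$.

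Harnack's inequality for the harmonic extension of $w^2$ from $\partial B_{1+|y|}(y)$ gives $H(y,1+|y|)\ge1-C\rho$. So $N\le C\alpha$ on $[1+|y|,3]$. Continuing downwards with \eqref{freq}, we obtain
\begin{equation}\label{Nsmall}
N\le C\alpha,\qquad|H-1|\le C\alpha\log(1/\alpha)\qquad\text{on }[\rho^2,3].
\end{equation}
For these radii, $w=1+o(1)$ in mean square on $B_r(y)$ and on $\partial B_r(y)$.

The set $Z=\{w\le1/4\}$ meets $B_\rho$. Otherwise \eqref{DG} and \eqref{vsmall} would give $\int_{B_r}\Delta w\le C(r/\rho)^{1+\gamma}\rho^3$ for $r\le\rho$. Then $w(0)=\fint_{\partial B_\rho}w+O(\rho^2)=1+o(1)$, contrary to \eqref{extremal}.

Let $y\in Z$ with $|y|\le5\rho$. By \eqref{extremal}, the function $k(\tau)=\alpha\tau-\log H(y,\exp\tau)$ is nonnegative on $[2\log\rho,\log3]$. At $\tau_0=\log(1+|y|)$ it is at most $C\rho$. Its derivative is $\alpha-N$, and \eqref{freq} gives $k'(\tau_1)\ge k'(\tau_2)-C\rho$ for $\tau_1<\tau_2$.

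Averaging in $\tau_2\in[\tau_0,\tau_0+\frac12]$ gives $k'\ge-C\rho$ to the left of $\tau_0$. Hence $k\le C\delta^2$ there, where $\delta^2=\rho\log(1/\rho)$. Averaging in $\tau_1\in[\tau_2-1,\tau_2]$ then gives $k'(\tau_2)\le C\delta^2$. Thus $|N-\alpha|\le C\delta^2$ on $[3\rho^2,1]$. We integrate \eqref{freq} over this interval and use \eqref{Nsmall} on $B_{3\rho^2}(y)$. The result is
\begin{equation}\label{homog}
\fint_{B_{8\rho}(y)}\big|(x-y)\cdot\nabla w-\alpha w\big|^2\le C\delta^2,\qquad\delta=o(\alpha^2).
\end{equation}

\step{Step 4: The contradiction.}
Move the origin to a point of $Z\cap B_\rho$ and dilate by $1/\rho$. Then $(x-y)\cdot\nabla w-\alpha w=O(\delta)$ in $L^2(B_4)$ for every $y\in Z\cap B_4$, including $y=0$.

Choose points of $Z\cap B_4$ successively, each at distance at least $1/2$ from the linear span of the previous ones, for as long as possible. Let $\Pi$ be their span. Then $Z\cap B_4$ lies within $1/2$ of $\Pi$, and the derivatives of $w$ along $\Pi$ are $O(\delta)$ in $L^2(B_4)$. Write $x=(x',x'')\in\Pi^\perp\times\Pi$ and $l=\dim\Pi^\perp$. We have
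\[
x'\cdot\nabla w=\alpha w+O(\delta)\quad\text{in }L^2(B_4).
\]
If $l=0$, this contradicts $w=1+o(1)$. Otherwise fix a nonzero smooth $\zeta=\zeta(|x'|,x'')\ge0$ supported in $\{1<|x'|<2,\ |x''|<1\}$. On its support $w>1/4$, so $\int\zeta\Delta w=O(\rho^2)$ by \eqref{vsmall}. Up to errors $O(\delta)$, therefore,
\[
0=\int\nabla w\cdot\nabla\zeta=\alpha\int w\,\frac{x'}{|x'|^2}\cdot\nabla\zeta=-\alpha(\alpha+l-2)\int\frac{\zeta w}{|x'|^2}.
\]
The last integral is bounded below, and $|\alpha(\alpha+l-2)|\ge\alpha^2$. This contradicts $\delta=o(\alpha^2)$.
\end{proof}

\subsection{The blow-up argument}

\begin{proof}[Proof of Theorem \ref{holder}]
Take $\alpha\le1/10$ as in Lemma \ref{L2}. Suppose that $[c_j]_\alpha\to\infty$ for a sequence of $\Lambda$-equilibria. Choose $x_j,y_j$ with
\[
s_j:=|c_j(x_j)-c_j(y_j)|\ge\tfrac12[c_j]_\alpha r_j^\alpha,\qquad r_j:=|x_j-y_j|.
\]
Then $r_j\to0$, and eventually $r_j^\alpha\le s_j\le1$. Rescale as in \eqref{resc} with $x_j,r_j,s_j$. We have $[w_j]_\alpha\le2$, and the oscillation of $w_j$ on $\overline B_1$ is at least one. The data $\tilde b_j,\tilde f_j,\tilde g_j$ tend to zero in $\R$, $L^6_{\rm loc}$, $L^2_{\rm loc}$. By Lemma \ref{force}, $\int\sT_j:\nabla X=O(r_j^{1/4}s_j^{-2})\to0$ for each $X\in C^\infty_c$.

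If $w_j(0)$ is bounded along a subsequence, Lemma \ref{compact} gives an entire solution with nonconstant $w$. If $s=0$, this contradicts Lemma \ref{L2}. If $s>0$, the pair $(sw,d)$ contradicts Lemma \ref{L1}.

If $w_j(0)\to\infty$, then $s_j\to0$ and $\tilde b_j\log w_j\to0$ locally uniformly. A subsequence of $p_j=w_j-w_j(0)$ converges locally uniformly to a nonconstant $p$ with $[p]_\alpha\le2$. Testing the first equation by $(p_j+C)\zeta^2$, with $C$ large, bounds $\nabla p_j$ and $\nabla v_j$ in $L^2_{\rm loc}$. Hence $A(d_j)$ converges locally in measure to a constant $A_0$.

Divide the second equation by $w_j(0)$. After subtraction of their means on $B_1$, the $v_j$ converge weakly to a harmonic $v$. Testing by $\zeta(v_j-v)$ shows that the convergence is strong in $H^1_{\rm loc}$, since $\sqrt{s_j}(v_j-v)$ is locally bounded. Thus $\diver(A_0\nabla p)=\frac12|\nabla v|^2$, and so $\int_{B_R}|\nabla v|^2\le CR^{1+\alpha}$. It follows that $v$ is constant. Then $p$ is constant too, a contradiction.
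\end{proof}

\section{Global existence of weak solutions}\label{existence}

\subsection{An approximate problem}

We alternate transport by a Galerkin velocity with a minimization step. Fix $j\ge3$. The time step $\tau=\tau_j\le1/j$ will be chosen below. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $[0,1/j]$ and $\vartheta=1$ on $[2/j,1]$. With $p=9/8$ put
\[
R(v)=\frac{j^2}p\Big(\big(1+|v|^2/j^2\big)^{p/2}-1\Big).
\]
This function is convex and increases with $j$. Its gradient is $1$-Lipschitz and tends locally uniformly to the identity as $j\to\infty$. Moreover
\begin{equation}\label{R}
R\ge\tfrac12|R'|^2,\qquad v\cdot R'-R\ge\max\{\tfrac12|R'|^2,\tfrac18R\}.
\end{equation}
Given $U^-\in\cA$ with $|d^-|\le D_\infty$, and $0<\sigma\le\tau$, define
\[
J_\sigma(U)=E(U)+\frac1{2\sigma}\big(c-c^-,(\tau-\Delta)^{-1}(c-c^-)\big)+\sigma\int\vartheta(c)R\Big(\frac{d-d^-}\sigma\Big).
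\]
Radial projection does not increase $|d-d^-|$. By Lemma \ref{lsc}, $J_\sigma$ has a minimizer on $\cA$ with $|d|\le D_\infty$, and we consider only such minimizers. To each we associate
\[
\mu=-(\tau-\Delta)^{-1}\frac{c-c^-}\sigma,\qquad v=\frac{d-d^-}\sigma,\qquad h=-\vartheta(c)R'(v),\qquad\varrho=\sigma\vartheta'(c)R(v)\ge0 .
\]
We have $|\vartheta'|^6\le C_j\vartheta$ and $\sigma R(v)\le C_j\sigma^{-1/8}$. Hence, for small $\tau_j$,
\begin{equation}\label{varrho}
\|\varrho\|_6^6\le C_j\tau^{3/8}\int\vartheta(c)R(v)\le\frac1j\int\vartheta(c)R(v).
\end{equation}

\begin{lemma}\label{minim}
Each minimizer has $c<1$ a.e.\ and $c\in C^{\alpha_1}$, where $\alpha_1>0$ depends only on $A$ and $D_\infty$. It is a $\Lambda$-equilibrium with
\[
f=\mu-\varrho-W(d)+b\log(1-c)-b_0(1-2c),\qquad g=h-cW'(d),
\]
and $\|\log(1-c)\|_6\le\Lambda=C(1+\|\mu\|_{H^1}+\|h\|_2+\|\varrho\|_6)$, where $C$ is independent of $j$.
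\end{lemma}
\begin{proof}
Varying $d$ gives the second equation in \eqref{EL}. For the first, let $\zeta\ge0$ be an allowed test function. The competitors $c-t\zeta$ and monotone convergence show that $\zeta\log(1-c)\in L^1$, and they give the inequality ``$\le$''. Variations of both signs are possible in the direction $\zeta G_\eta(1-c)$. The term containing $G_\eta'$ is nonpositive, so $\eta\to0$ gives the opposite inequality.

Let $\ell=(-\log(2-2c))_+$. Testing by $\min\{\ell,k\}^5$ and letting $k\to\infty$ gives $\|\ell\|_6\le C(1+\|\mu\|_6)$.

The function $h$ is bounded and vanishes on $\{c\le1/j\}$, so $|g||\nabla d|\in L^1$. To obtain \eqref{inner}, differentiate $J_\sigma(U\circ(\mathrm{id}+tX)^{-1})$ at $t=0$. A change of variables in $E$ gives $\int\sT:\nabla X+(F(c)+cW(d))\diver X$. Here $F(c)+cW(d)\in W^{1,1}$ by \eqref{level}. The other two terms of $J_\sigma$ are differentiable functionals on $L^2$ of the $H^1$ functions $c$ and $G_{1/(2j)}(c)d$. They contribute $\int X\cdot((\mu-\varrho)\nabla c+(\nabla d)^Th)$.

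Finally, a bounded modification of $U$ in a ball $B_r$ changes the terms other than $\int e$ by $O(r^{5n/6})$, since $L^{6/5}\subset H^{-1}$. Lemma \ref{apriori} therefore applies.
\end{proof}

We next select a second minimizer, in order to recover the full dissipation. The function $\iota(\sigma)=\min J_\sigma$ is nonincreasing and at most $E(U^-)$. So it is differentiable at some $\sigma\in(0,\tau)$ with $-\tau\iota'(\sigma)\le E(U^-)-\iota(\tau)$. Let $U^\circ$ minimize $J_\sigma$ for this $\sigma$, and let $U^+$ minimize $J_\tau$. The function $\sigma'\mapsto J_{\sigma'}(U^\circ)$ touches $\iota$ from above at $\sigma$. Hence
\[
-\iota'(\sigma)=\tfrac12\|\nabla\mu^\circ\|_2^2+\tfrac\tau2\|\mu^\circ\|_2^2+\int\vartheta(c^\circ)\big(v^\circ\cdot R'(v^\circ)-R(v^\circ)\big).
\]
By \eqref{R} we conclude that
\begin{equation}\label{disc}
E(U^+)+\tau(\cD^++\cD^\circ)\le E(U^-),\qquad\cD=\tfrac12\|\nabla\mu\|_2^2+\tfrac\tau2\|\mu\|_2^2+\max\Big\{\tfrac12\|h\|_2^2,\tfrac18\int\vartheta(c)R(v)\Big\}.
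\end{equation}

We can now define the scheme. Let $t_k=k\tau$, and let $\mathbf V_j$ be the space of solenoidal trigonometric polynomials of degree at most $j$. Start from $U_0$ and the projection of $u_0$ onto $\mathbf V_j$. Given $U_k$, solve on $[t_k,t_{k+1})$
\begin{equation}\label{gal}
\begin{gathered}
(\partial_tu^j+u^j\cdot\nabla u^j,X)+(\nu(c^j)Du^j,DX)=\int\sS(U^j):\nabla X\qquad(X\in\mathbf V_j),\\
U^j=U_k\circ\Phi^{-1},\qquad\partial_t\Phi=u^j\circ\Phi,\qquad\Phi(t_k)=\mathrm{id}.
\end{gathered}
\end{equation}
After a change to Lagrangian variables in the integrals, this is a locally Lipschitz ODE for $(u^j,\Phi)\in\mathbf V_j\times C^1$. The flow preserves measure, and $\frac{d}{dt}E(U^j)=-\int\sS(U^j):\nabla u^j$. Therefore
\begin{equation}\label{trans}
\frac d{dt}\Big(\tfrac12\|u^j\|_2^2+E(U^j)\Big)+\int\nu(c^j)|Du^j|^2=0,
\end{equation}
and the solution exists on the whole interval. We put $U^-=U_k\circ\Phi(t_{k+1})^{-1}$ and $U_{k+1}=U^+$, and we keep $u^j$ continuous at $t_{k+1}$.

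By \eqref{disc} and \eqref{trans} the total energy is nonincreasing. In particular $\|\Phi-\mathrm{id}\|_{C^1}\le C_j\tau$. We choose $\tau_j$ so small that this is at most $1/j$ and \eqref{varrho} holds. We regard $U^-,U^+,U^\circ$ and their associated quantities as functions of time, constant on each $[t_k,t_{k+1})$. Their index $j$ is omitted.

\subsection{The limit $j\to\infty$}

\begin{proof}[Proof of Theorem \ref{MR} -- Existence of weak solutions]
Fix $\alpha\le\alpha_1$ as in Theorem \ref{holder}. We work on an arbitrary interval $(0,T)$ and extract diagonal subsequences without relabelling.

\step{Step 1: Uniform bounds.}
The energies of all interpolants are bounded, and so is $\int_0^\infty\|\nabla u^j\|_2^2+\cD^++\cD^\circ$. Since $c-c^-=\sigma(\Delta\mu-\tau\mu)$, the means of $c^+$ and $c^\circ$ stay within $C_T\sqrt\tau$ of $\fint c_0$.

An $H^1$ function with values in $\{0,1\}$ is constant. By compactness, $\int c(1-c)\ge1/C$ for $c=c^+,c^\circ$ and large $j$. Testing \eqref{EL} by $c(1-c)$ gives $|\int\mu c(1-c)|\le C(1+\|\varrho\|_6)$. This bounds the mean of $\mu$ in terms of $\|\nabla\mu\|_2$ and $\|\varrho\|_6$.

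By \eqref{varrho}, $\varrho^+$ and $\varrho^\circ$ tend to zero in $L^6(\Omega\times(0,T))$. Hence $\mu^+,\mu^\circ$ are bounded in $L^2(0,T;H^1)$, and the constants $\Lambda^+,\Lambda^\circ$ of Lemma \ref{minim} are bounded in $L^2(0,T)$. Let $(\mu,h)$ and $(\tilde\mu,\tilde h)$ be weak limits of $(\mu^+,h^+)$ and $(\mu^\circ,h^\circ)$.

\step{Step 2: Compactness in time.}
Let $G$ be as in Definition \ref{weak}. For large $j$ we have $\vartheta=1$ on its support. Between the times $t_k$, the functions $c^j$ and $G(c^j)d^j$ are transported by $u^j$. Their jumps are
\begin{equation}\label{jumps}
\begin{split}
c^+-c^-&=\tau(\Delta-\tau)\mu^+,\\
G(c^+)d^+-G(c^-)d^-&=\tau G(c^+)v^++\tau G'(c^-)d^-(\Delta-\tau)\mu^++O(|c^+-c^-|^2).
\end{split}
\end{equation}
The first identity gives
\begin{equation}\label{quad}
\|c^+-c^-\|_2^2\le\tau\|\mu^+\|_{H^1}\|c^+-c^-\|_{H^1}.
\end{equation}
The potentials $R$ are superlinear, uniformly in $j$. Thus $G(c^+)v^+$ is equi-integrable, and $G(c^+)(v^++h^+)\to0$ in $L^1$.

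It follows that $c^j$ and $G(c^j)d^j$ are bounded in $L^\infty(0,T;H^1)\cap BV(0,T;H^{-3})$. Also $\partial_tu^j$ is bounded in $L^2(0,T;H^{-3})$. By the Aubin--Lions--Simon theorem \cite{Simon}, $(u^j,c^j,c^jd^j)\to(u,c,cd)$ in $L^2(\Omega\times(0,T))$, with $|d|\le D_\infty$.

Up to one time step at each end, $U^j,U^+,U^-$ are obtained from one another by a time shift of at most $\tau$ and by composition with measure preserving maps that tend to the identity in $C^1$. These operations converge strongly to the identity on $L^2$. So $U^\pm$ have the same limit $U$. The same holds for $U^\circ$, because
\[
\|c^\circ-c^-\|_{H^{-1}}\le\tau\|\mu^\circ\|_{H^1},\qquad\int\vartheta(c^\circ)|d^\circ-d^-|\le C\tau(1+\cD^\circ).
\]
We may assume that these convergences also hold at a.e.\ fixed time.

\step{Step 3: Strong convergence of the gradients.}
Fix such a time $t$, and a subsequence along which $\Lambda^+(t)$ is bounded. By Theorem \ref{holder}, $c^+(t)$ is bounded in $C^\alpha$, so it converges uniformly. Lemma \ref{compact}, with $r=s=1$, gives $\Xi(U^+(t))\to\Xi(U(t))$ in $L^2$. Hence, for every $L$,
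\[
\|\Xi(U^+(t))-\Xi(U(t))\|_2\,1_{\{\Lambda^+(t)\le L\}}\to0\qquad\text{for a.e.\ }t.
\]
The norm is uniformly bounded, and $|\{\Lambda^+>L\}|\le CL^{-2}$. Therefore $\Xi(U^+)\to\Xi(U)$ in $L^2(\Omega\times(0,T))$. The same proof applies to $U^\circ$. The operations of Step 2 transfer the conclusion to $U^j$ and $U^-$. By Fatou's lemma $\liminf\Lambda^+(t)<\infty$, and thus $c(t)\in C^\alpha$, for a.e.\ $t$.

\step{Step 4: The equations.}
Since $\Xi(U)=0$ a.e.\ on $\{c=0\}$, the quantities $e$, $\sS$ and $Q$ converge in $L^1$ for every interpolant. So \eqref{gal} gives \eqref{NS}.

We also have $G'(c^-)d^-\to G'(c)d$ and $c^+-c^-\to0$ in $L^2(0,T;H^1)$. By \eqref{quad}, the sum over all steps of the quadratic errors in \eqref{jumps} tends to zero. This gives \eqref{CH} and \eqref{w-d} with their initial data.

The bound on $\log(1-c^+)$ and Fatou's lemma give $c<1$ a.e., and $c^+F'(c^+)\rightharpoonup cF'(c)$ in $L^2$. We pass to the limit in \eqref{EL}, tested by $c^+\zeta$ and by $\xi$. This proves \eqref{w-muh} for smooth $\zeta,\xi$, and then for all $\zeta,\xi\in H^1\cap L^\infty$ by mollification. The same identities hold for $(\tilde\mu,\tilde h)$. Hence $\tilde h=h$ and $c(\tilde\mu-\mu)=0$.

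\step{Step 5: The energy inequality.}
Let $t$ be a time at which $c$ is differentiable in $H^{-1}$ and \eqref{CH} holds. Let $\psi\in H^1$ be nonnegative with $\psi c(t)=0$. The function $t'\mapsto(c(t'),\psi)$ has a minimum at $t$, and $\psi\nabla c(t)=0$. So $(\nabla\mu,\nabla\psi)=0$. Taking $\psi=(\tilde\mu-\mu)_\pm$, we find $\|\nabla\tilde\mu\|_2\ge\|\nabla\mu\|_2$.

Inequality \eqref{w-en} now follows from \eqref{disc} and \eqref{trans}, from the convergence of the energy at a.e.\ time, and from weak lower semicontinuity.
\end{proof}

\section{Weak--strong uniqueness}

\begin{proof}[Proof of Theorem \ref{MR} -- Weak--strong uniqueness]
Hats denote the classical solution. Put $P=(\mu,h)$, $\mathcal K=\operatorname{diag}(-\Delta,I)$ and $w=u-\hat u$. Write $\dot U=(\dot c,\dot d)=(\partial_t+\hat u\cdot\nabla)\hat U=-\mathcal K\hat P$.

Choose a closed interval $I\subset(0,1)$ whose interior contains the range of $\hat c$. Choose $G\in C_c^\infty(0,1)$ with $G=1$ on $I$. Define
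\[
Z=\big(c-\hat c,\ G(c)(d-\hat d)\big),\qquad\cB=\{c\notin I\},
\]
\[
\cN=\|w\|_2^2+\|Z\|_{H^1}^2+\int_\cB e(U),\qquad\cD=\int\nu(c)|Dw|^2+|\nabla(\mu-\hat\mu)|^2+|h-\hat h|^2 .
\]
The function $Z$ is bounded, $Z=U-\hat U$ off $\cB$, and $|\nabla Z|^2\le C(1+e(U))$. On $\cB$ the difference $|c-\hat c|$ is bounded below. Since $H^1\subset L^4$,
\begin{equation}\label{bad}
|\cB|\le C\|Z\|_2^2,\qquad|\cB|^{1/2}\le C\cN .
\end{equation}

\step{Step 1: Taylor remainders.}
Let $\ell(x,t,U,\nabla U)$ be a polynomial of degree at most two in $\nabla U$. Assume that its coefficients are smooth for $c\in I$, and that $|\ell|\le C(1+e)$ everywhere. Put
\[
\mathcal R[\ell]=\int\ell(U)-\ell(\hat U)-\partial\ell(\hat U)\cdot(Z,\nabla Z).
\]
The integrand is $O(|Z|^2+|\nabla Z|^2)$ off $\cB$, and $O(1+e(U))$ on $\cB$. So $|\mathcal R[\ell]|\le C\cN$.

For the free energy density, the remainder is $\mathcal E=E(U)-E(\hat U)-(\hat P,Z)$. Its integrand is at least $C^{-1}|\nabla Z|^2-C|Z|^2$ off $\cB$, and at least $\frac12e(U)-C$ on $\cB$. Hence, for a large constant $K$,
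\begin{equation}\label{coerc}
\cN\le C\big(\mathcal E+\tfrac12\|w\|_2^2+K\|Z\|_2^2\big).
\end{equation}

\step{Step 2: The equation for $Z$.}
From \eqref{CH}, \eqref{w-d} and the chain rule for $G(c)$,
\begin{equation}\label{Z}
(\partial_t+u\cdot\nabla)Z=-\mathcal K(P-\hat P)-w\cdot\nabla\hat U+(0,\mathfrak r),
\end{equation}
where
\[
\mathfrak r=(1-G(c))(h-\hat h+w\cdot\nabla\hat d)+G'(c)(d-\hat d)\Delta\mu .
\]
Let $\xi$ be $\hat h$ or the second component of $Z$. Then
\[
|\langle\mathfrak r,\xi\rangle|\le C\int_\cB|h-\hat h|+|w|+|\nabla\mu|\big(1+e(U)^{1/2}\big)\le C\mathcal M,\qquad\mathcal M:=\cN+(\cD\cN)^{1/2}.
\]
We have $Z\in L^2H^1\cap L^\infty$ and $\partial_tZ\in L^2H^{-1}+L^1L^1$. So \eqref{Z} may be tested by $Z$, as mollification in time shows. This gives $\frac d{dt}\|Z\|_2^2\le C\mathcal M$.

\step{Step 3: The relative energy.}
For solenoidal $X$ we have $\int\sS(\hat U):\nabla X=(\hat P,X\cdot\nabla\hat U)$. Therefore
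\begin{align*}
-\frac d{dt}E(\hat U)&=(\mathcal K\hat P,\hat P)+\int\sS(\hat U):\nabla\hat u,\\
-\frac d{dt}(\hat P,Z)&=(\mathcal K\hat P,P-\hat P)+(\hat P,w\cdot\nabla\hat U)-\big((\partial_t+\hat u\cdot\nabla)\hat P,Z\big)+O(\mathcal M),\\
\frac d{dt}\Big(\tfrac12\|\hat u\|_2^2-(u,\hat u)\Big)&=\int\nu(c)\big(|Du|^2-|Dw|^2\big)-(\hat P,w\cdot\nabla\hat U)-\int\sS(U):\nabla\hat u+O(\mathcal M).
\end{align*}
Integrate these identities in time and add \eqref{w-en} with $s=0$. For a.e.\ $t$ we get
\begin{equation}\label{rel}
\mathcal E(t)+\tfrac12\|w(t)\|_2^2+\int_0^t\cD\le\int_0^t(\mathcal X+C\mathcal M),
\end{equation}
where
\[
\mathcal X=(P-\hat P,\dot U)-\int\big(\sS(U)-\sS(\hat U)\big):\nabla\hat u-\big((\partial_t+\hat u\cdot\nabla)\hat P,Z\big).
\]

Use \eqref{w-muh} with $c\zeta=G(c)\dot c$ and $\xi=\dot d$. It shows that
\[
(P,\dot U)-\int\sS(U):\nabla\hat u=\int\ell(U)+\int(1-G(c))\mu\dot c
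\]
for an integrand $\ell$ as in Step 1. For smooth $U$ with $c\in I$, we have $\int\ell(U)=\langle E'(U),\dot U-\hat u\cdot\nabla U\rangle$. The derivative of this functional at $\hat U$ in the direction $Z$ is
\[
E''(\hat U)[Z,\partial_t\hat U]-(\hat P,\hat u\cdot\nabla Z)=\big((\partial_t+\hat u\cdot\nabla)\hat P,Z\big),
\]
first for smooth $Z$ and then by density. Hence $\mathcal X=\mathcal R[\ell]+\int(1-G(c))\mu\dot c$. By \eqref{bad}, $|\mathcal X|\le C(1+\|\mu\|_2)\cN$.

Combining \eqref{coerc}, Step 2 and \eqref{rel}, and absorbing $\cD$, we obtain $\cN(t)\le C\int_0^t(1+\|\mu\|_2)\cN$. Gronwall's lemma gives $\cN=0$. Thus $(u,U)=(\hat u,\hat U)$, and $P=\hat P$ by \eqref{w-muh}.
\end{proof}

\section{Formation of vacuum in finite time}

\begin{proof}[Proof of Theorem \ref{MR} -- Breakdown of classical solutions]
Let $\mathbf e=\mathbf e_2$ for planar anchoring and $\mathbf e=\mathbf e_1$ for homeotropic anchoring. Consider pairs of the form
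\begin{equation}\label{1d}
c=m\,y(x_1),\qquad d=q(x_1)\mathbf e,\qquad y\text{ even},\quad\fint y=1,\quad q\text{ odd}.
\end{equation}
For them $A(d)\nabla c=a\nabla c$, $Q=0$, and $\diver\sS$ is a gradient.

For data \eqref{1d} and $u_0=0$, there is a weak solution of this form with $u=0$. To construct it, run the scheme of Section \ref{existence} among pairs with these symmetries. The minimizers solve \eqref{EL} for all test functions, by averaging and parity. The embedding $H^1\subset C^{1/2}$ in one variable replaces Theorem \ref{holder}, and the rest of the proof is unchanged.

We show that this solution dissipates energy at a definite rate whenever $c>0$ everywhere. Constants below are independent of $m$. Put $F_1(c)=F(c)-bc\log c$ and
\[
\mathcal Q=\fint\tfrac14am\,y'^2+y\big(\tfrac12q'^2+W\big)+b(y\log y-y+1).
\]

\step{Step 1: A lower bound for the dissipation.}
We claim that there are $\gamma_0\in(0,1)$ and $\eps>0$ with the following property for small $m$. If \eqref{1d} satisfies \eqref{w-muh}, with $\min y>0$ and $\|\mu'\|_2+\|h\|_2\le\eps m$, then $\mathcal Q\ge\gamma_0$.

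We may assume $\mathcal Q\le1$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\fint y^2\le\max y\le C\big(1+\|y'\|_2^{2/3}\big).
\end{equation}
So $y\le Cm^{-1/3}$ and $c\le Cm^{2/3}$. The equations give $y,q\in H^2$. With $\mu_0=\mu-b\log m$, the first reads
\begin{equation}\label{ode}
am\,y''=\tfrac12q'^2+b\log y+b+F_1'(c)+W-\mu_0 .
\end{equation}
Multiplying by $y$ bounds $\fint\mu_0y$. Hence $|\mu_0|\le C$. Define
\[
\Pi=\tfrac12am\,y'^2+\tfrac12yq'^2-by\log y+y\big(\mu_0-W-F_1(c)/c\big).
\]
Direct computation gives
\[
\Pi'=y\mu'-\frac{(h\cdot\mathbf e)\,q'}m,\qquad\fint\Pi=\fint\big(\tfrac32am\,y'^2+yq'^2\big)+b+O(m^{2/3}).
\]
Thus $b/2\le\Pi(x_0)\le C$ at some point $x_0$.

Let $I=[x_0,x]$ have length at most $2\pi$, and suppose $\int_Iq'^2\le L$. If $\eps$ is small in terms of $L$, then $b/4\le\Pi\le C$ on $I$. The upper bound gives $m|y'|\le C$ there. Multiply \eqref{ode} by the bounded nonnegative function $\Gamma(y)=\int_0^y\log^-t\,dt$ and integrate by parts. Since $\Gamma(y)\log^-y$ is bounded, we obtain
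\[
\int_Iam\,y'^2\log^-y\le C.
\]
Where $y$ is below a small constant, the lower bound on $\Pi$ gives $am\,y'^2+yq'^2\ge b/4$. Hence, everywhere on $I$,
\[
b\log^-y\le4am\,y'^2\log^-y+\tfrac14q'^2+C.
\]
Integrating \eqref{ode} over $I$ now yields $\frac12\int_Iq'^2\le C+\frac14\int_Iq'^2$. So $\int_Iq'^2\le L_0$, with $L_0\ge1$ independent of $L$. Take $L=L_0+1$. By continuity in $x$, the bound holds on the whole circle.

Since $q(0)=0$, we have $|q|\le1/2$ for $|x_1|\le1/(4L_0)$. On this interval, $yW+b(y\log y-y+1)$ is bounded below by a positive constant. This proves the claim.

\step{Step 2: The data.}
Let $q_0$ be smooth and odd, with $|q_0|=1$ outside small neighbourhoods of $0$ and $\pi$. Let $y_0\le2$ be smooth, even and positive, with mean one. Take it close to $1$ in $L^1$ and very small on those neighbourhoods. We can arrange that the last two terms of $\mathcal Q$ add up to at most $\gamma_0/4$. For small $m$, then,
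\[
E(U_0)/|\Omega|-F(m)\le m\gamma_0/2 .
\]
On the other hand, $F_1''\ge-2b_0$ and \eqref{GN} show that every pair \eqref{1d} satisfies
\[
E(U)/|\Omega|-F(m)\ge m\mathcal Q-Cm^2 .
\]
By \eqref{w-en}, $\mathcal Q(t)<\gamma_0$ for a.e.\ $t$, and the total dissipation is at most $Cm$. By Step 1, the set of times at which $\min c(t)>0$ has measure at most $C/m$. Take $T_*>C/m$. By part (ii), a classical solution on $[0,T_*]$ would coincide with this weak solution, which is impossible.
\end{proof}

\appendix
\section{H\"older continuity of almost minimizers}

Theorem \ref{holder} requires H\"older continuity to be known beforehand, although without a bound. The next lemma supplies it.

\begin{lemma}\label{apriori}
Let $U\in\cA$, with $|d|\le D_\infty$, solve \eqref{EL} with $f\in L^6$. Assume that, for some $K$ and all small balls,
\[
\int_{B_r}e(U)\le\int_{B_r}e(U')+Kr^{n-1}
\]
whenever $U'\in\cA$ equals $U$ outside $B_r$ and $|d'|\le2D_\infty$. Then $c\in C^{\alpha_1}$, where $\alpha_1>0$ depends only on $A$ and $D_\infty$.
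\end{lemma}
\begin{proof}
Fix a centre, and put $\theta(r)=r^{2-n}\int_{B_r}e$ and $\Theta(r)=\theta(r)+r^{1/2}$.

\step{Step 1: Decay at small relative energy.}
We claim that there are $\lambda\le1/16$ and $\eps_0>0$, depending only on $A$ and $D_\infty$, such that
\begin{equation}\label{decay3}
c\le M\text{ on }B_r,\quad\fint_{B_r}c\ge\frac M2,\quad\Theta(r)\le\eps_0M^2,\quad Kr^{1/2}\le\eps_0\quad\Longrightarrow\quad\theta(\lambda r)\le\lambda\Theta(r).
\end{equation}
Take a sequence of counterexamples with $\eps_0\to0$. Dilate to $B_1$ and put $w=c/M$, $v=d/\sqrt M$ and $\delta^2=\Theta(r)/M^2\to0$. The rescaled energy is at most $\delta^2$, and the error in minimality is $o(\delta^2)$. The function $v$ takes values in the cube $\mathcal C=[-D_\infty/\sqrt M,D_\infty/\sqrt M]^n$.

Let $\bar w$ be the mean of $w$, and let $\operatorname{tr}_1$ truncate each component at $\pm1$. By the intermediate value theorem, there is $\bar v\in\mathcal C$ such that $z=G_{1/8}(w)\operatorname{tr}_1(v-\bar v)$ has mean zero. Along a subsequence, $\delta^{-1}(w-\bar w,z)\rightharpoonup Y$ in $H^1$. Put $\varphi=|w-\bar w|+|z|$. On $\{\varphi<1/4\}$ we have $v=\bar v+z$. By Sobolev's inequality, $|\{\varphi>1/8\}|=o(\delta^2)$.

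Let $e_0$ be the energy density with coefficients frozen at the limits of $A(\sqrt M\bar v)$ and $\bar w$. Then
\[
\int_{B_\rho}e_0(Y)\le\liminf\delta^{-2}\int_{B_\rho}e .
\]

Choose $\rho$ so that the weak limit of the measures $\delta^{-2}e\,dx$ does not charge $\partial B_\rho$. Let $Y'\in Y+H_0^1(B_\rho)$, and let $t>0$ be small. Let $\zeta_1$ be a cutoff between $B_{\rho-t}$ and $B_\rho$, and $\zeta_2$ a cutoff between $B_{\rho-3t}$ and $B_{\rho-2t}$. We build a competitor in three moves.
\begin{enumerate}
\item Replace $w$ by $(1-\zeta_1G_{1/8}(\varphi))w$.
\item In $B_{\rho-t}$ the new concentration vanishes wherever $v\ne\bar v+z$. So $v$ can be replaced there by the $H^1$ function $\bar v+z$, without changing the energy or the admissibility.
\item Interpolate linearly, with weight $\zeta_2$, between this pair and $(\bar w,\bar v)+\delta Y'$. Truncate the components to $[0,1]\times\mathcal C$.
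\end{enumerate}
In $B_{\rho-3t}$, the energy of the competitor divided by $\delta^2$ has upper limit at most $\int_{B_\rho}e_0(Y')$. In $\Sigma=B_\rho\setminus B_{\rho-3t}$, the same quantity is at most
\[
C\int_\Sigma\big(\delta^{-2}e+|\nabla Y'|^2+t^{-2}|Y'-Y|^2\big)+t^{-2}o(1).
\]
Pass to the limit and then let $t\to0$, using Poincar\'e's inequality in $\Sigma$. We get
\[
\limsup\delta^{-2}\int_{B_\rho}e\le\int_{B_\rho}e_0(Y').
\]
Thus $Y$ minimizes a quadratic functional with constant coefficients. Taking $Y'=Y$ and $\rho\in(\lambda,2\lambda)$ gives $\limsup\theta(\lambda r)/\Theta(r)\le C\lambda^2$. This proves \eqref{decay3} for small $\lambda$.

The conclusion of \eqref{decay3} implies $\Theta(\lambda r)\le\Theta(r)/2$. The means of $c$ on $B_r$ and $B_{\lambda r}$ differ by at most $C\Theta(r)^{1/2}$. So \eqref{decay3} can be iterated indefinitely if initially $\fint_{B_r}c\ge3M/4$ and $\Theta(r)/M^2$ is small enough.

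\step{Step 2: An alternative.}
Let $M(r)=\operatorname{ess\,sup}_{B_r}c$ and $\Psi(r)=M(r)^2+r^{1/2}$. By \eqref{square} and \eqref{super}, for $r\le r_0(K,b,\|f\|_6)$,
\[
\Theta(r)+\fint_{B_r}\big(M(4r)^2-c^2\big)\le C\big(\Psi(4r)-\Psi(r)\big),
\]
where $C$ depends only on $A$ and $D_\infty$. Fix a small $\eps_1$ and consider the radii $r=4^{-i}r_0$.

As long as $\Psi(r)\le(1-\eps_1)\Psi(4r)$, the function $\Psi$ decays geometrically, and $\theta(r)\le C\Psi(4r)$. At the first radius where this fails, if there is one, we have $\Psi(4r)\le2M(4r)^2$. The displayed inequality then allows us to iterate \eqref{decay3} with $M=M(4r)$.

In both cases $\theta(\rho)\le C(\rho/r_0)^{2\alpha_1}$ for all $\rho\le r_0$, uniformly in the centre. Morrey's Dirichlet growth theorem gives $c\in C^{\alpha_1}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abels} H. Abels, \emph{On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 463--506.
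\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BF} F. Bernis, A. Friedman, \emph{Higher order nonlinear degenerate parabolic equations}, J. Differential Equations \textbf{83} (1990), 179--206.
\bibitem{BG} G. Bevilacqua, A. Giorgini, \emph{Global solutions for two-phase complex fluids with quadratic anchoring in soft matter physics}, arXiv:2302.07196.
\bibitem{CT} M. E. Cates, E. Tjhung, \emph{Theories of binary fluid mixtures: from phase-separation kinetics to active emulsions}, J. Fluid Mech. \textbf{836} (2018), P1.
\bibitem{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.
\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Ration. Mech. Anal. \textbf{108} (1989), 195--218.
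\bibitem{EL} E. Emmrich, R. Lasarzik, \emph{Weak-strong uniqueness for the general Ericksen--Leslie system in three dimensions}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 4617--4635.
\bibitem{GG} M. Giaquinta, E. Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. \textbf{148} (1982), 31--46.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GMT} A. Giorgini, A. Miranville, R. Temam, \emph{Uniqueness and regularity for the Navier--Stokes--Cahn--Hilliard system}, SIAM J. Math. Anal. \textbf{51} (2019), 2535--2574.
\bibitem{GWZ} S. Guan, W. Wang, L. Zhang, \emph{Simultaneous sharp-interface limits for a diffuse-interface Landau--de Gennes droplet model}, arXiv:2610.26440.
\bibitem{HK} C. Heinemann, C. Kraus, \emph{A degenerating Cahn--Hilliard system coupled with complete damage processes}, arXiv:1502.05852.
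\bibitem{JXY} J. Jost, Y. Xin, L. Yang, \emph{The regularity of harmonic maps into spheres and applications to Bernstein problems}, arXiv:0912.0447.
\bibitem{KMS} M. Kalousek, S. Mitra, A. Schl\"omerkemper, \emph{Global existence of weak solutions to a diffuse interface model for magnetic fluids}, arXiv:2004.09616.
\bibitem{LL} F.-H. Lin, C. Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math. \textbf{48} (1995), 501--537.
\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 43--77.
\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini, G. Verzini, \emph{Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition}, Comm. Pure Appl. Math. \textbf{63} (2010), 267--302.
\bibitem{SY} J. Shen, X. Yang, \emph{Decoupled energy stable schemes for phase-field models of two-phase complex fluids}, SIAM J. Sci. Comput. \textbf{36} (2014), B122--B145.
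\bibitem{Simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. \textbf{146} (1987), 65--96.
\bibitem{YFLS} P. Yue, J. J. Feng, C. Liu, J. Shen, \emph{A diffuse-interface method for simulating two-phase flows of complex fluids}, J. Fluid Mech. \textbf{515} (2004), 293--317.
\end{thebibliography}
\end{document}
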